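\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amscd}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rema}[equation]{Remark}

\newcommand{\F}{\mathbb F}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbf B}\newcommand{\CC}{\mathbf C}\newcommand{\GG}{\mathbf G}
\newcommand{\HH}{\mathbf H}\newcommand{\KK}{\mathbf K}\newcommand{\LL}{\mathbf L}
\newcommand{\MM}{\mathbf M}\newcommand{\NN}{\mathbf N}\newcommand{\PP}{\mathbf P}
\newcommand{\TT}{\mathbf T}\newcommand{\bS}{\mathbf S}
\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\Sy}{\mathfrak S}\newcommand{\ep}{\epsilon}\newcommand{\la}{\lambda}
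\newcommand{\si}{\sigma}\newcommand{\one}{\mathbf 1}
\newcommand{\ti}{\widetilde}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Lu}[2]{\mathrm R_{#1}^{#2}}
\newcommand{\sLu}[2]{{}^*\mathrm R_{#1}^{#2}}
\newcommand{\Ce}{\mathrm C}\newcommand{\No}{\mathrm N}\newcommand{\Ze}{\mathrm Z}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\sh}{sh}

\title[Jordan decomposition for $\SL(n,q)$ and $\SU(n,q)$]
{A short proof of the Jordan decomposition of characters for $\SL(n,q)$ and $\SU(n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonnaf\'e and Cabanes constructed a Jordan decomposition of the characters of
$\SL_n(q)$ and $\SU_n(q)$ commuting with Lusztig's twisted induction, assuming a
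conjecture on Gelfand--Graev characters. We give a short proof. Young's rule yields
generators for the lattice of unipotent characters of a centralizer, and the Mackey
formula shows that their counterparts in the Lusztig series have the same scalar
products. A supplementary argument removes the assumption, so that the result holds
for every $q$.
\end{abstract}

\maketitle

\section*{Introduction}

Lusztig's Jordan decomposition ([L84], [L88]) matches a rational series
$\cE(\GG^F,[s])$ of a finite reductive group with the unipotent characters of
$\Ce_{\GG^*}(s)^F$. When this centralizer is not connected the matching involves
choices, which one would like to make compatibly with twisted induction. Bonnaf\'e
did so for $\SL_n(q)$ ([B99], [B06]~\S27), and Cabanes for $\SU_n(q)$ ([C13]). Both
rely on the conjecture $\mathfrak G$ of [B06]~\S14.E, which is known for large $q$
(see [DLM97], [B06]). A recent preprint of Arote and Mishra [AM26] treats all types
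in characteristic at least $5$, for Harish-Chandra induction.

The known proof parametrizes each of the two sets by the characters of an extended
Weyl group, computes twisted induction on each side, and compares the results. We
compute neither functor, and we need no prior parametrization of $\cE(\GG^F,[s])$.
Instead we exhibit two families of class functions, one on each side, with the same
Gram matrix (Lemma~\ref{Gram}). The isometry between them is the Jordan
decomposition, and it commutes with twisted induction by transitivity
(Theorem~\ref{Jordan}). The generation property needed for this comes from a single
identity, (\ref{Young}). The same identity proves the irreducibility theorem and the
parametrization of [C13]~\S3 in full generality (Theorem~\ref{Unip}), without the
reductions and the comparison of Deligne--Lusztig varieties of [B99]~\S8 and
[C13]~\S5.

Sections 1 to 4 prove the theorem under its original hypothesis. Section~5 shows
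that the hypothesis can be dropped, which we have not found in the literature. We do
not prove the conjecture $\mathfrak G$ itself.

Several ideas are borrowed. The use of unitriangularity of Young's rule goes back to
the connected case [LS77], and it is how integrality is obtained in [B99],
[B06]~\S23 and [C13]; here we let the component group act on the tableaux. The
functions $\ti R_\la$ are those of [B99] and [C13]. The splitting of semi-simple
characters under diagonal automorphisms is taken from Bonnaf\'e, as are the Levi
subgroups and the expansion $\rho_a=e_a$ of Section~5 (see [B06]~\S17). We obtain
that expansion from an inequality rather than from the conjecture. From [B99] and
[B06] we quote only general facts, and no result of [C13] is used.

\section{Notation and background}

Algebraic groups are over $\F=\overline{\F}_q$, of characteristic $p$, and all
Frobenius endomorphisms are written $F$. For connected $\GG$, the sign $\ep_\GG$ is
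$(-1)^r$ where $r$ is the $\F_q$-rank.

\medskip\noindent{\bf 1.A. Finite groups.}
For functions on a finite group or on a coset, $\gen{f,f'}$ is the mean value of
$f\overline{f'}$. For a partition $\nu$ of $m$, let $S^\nu$ be the corresponding
simple $\C\Sy_m$-module and $M^\nu$ the permutation module on the cosets of the Young
subgroup $\Sy_\nu$. Young's rule ([JK81]~\S2.8) reads
\[ M^\nu\cong\bigoplus_t S^{\sh(t)}, \]
where $t$ runs over the semistandard tableaux of content $\nu$ and $\sh(t)$ is the
shape of $t$. Exactly one $t$ has shape $\nu$, and the other shapes strictly dominate
$\nu$.

\medskip\noindent{\bf 1.B. Non-connected reductive groups.}
Let $\HH$ be reductive with $\Ze(\HH^\circ)$ connected. This condition passes to Levi
subgroups. It ensures that each $F$-stable component has an $F$-fixed quasi-central
element ([DM94]~1.35), so that the results of [DM94] apply. We identify
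$A(\HH)=\HH^F/\HH^{\circ F}$ with the set of $F$-stable components $\HH^\circ a$, and
view functions on $A(\HH)$ as functions on $\HH^F$. For a subgroup $B$ of $A(\HH)$,
put $\HH_B=\bigcup_{a\in B}\HH^\circ a$. The set $\cE(\HH^F,1)$ consists of the
irreducible characters lying over a unipotent character of $\HH^{\circ F}$.

A \emph{Levi subgroup} of $\HH$ is a closed subgroup $\KK$ such that
$\KK\cap\HH^\circ$ is a Levi complement of a parabolic subgroup of $\HH^\circ$
normalized by $\KK$. For $F$-stable $\KK$, twisted induction
$\Lu\KK\HH\colon\Z\Irr(\KK^F)\to\Z\Irr(\HH^F)$ is defined by the cohomology of
$\{h\in\HH\mid h^{-1}F(h)\in\mathbf U\}$, where $\mathbf U$ is the unipotent radical
of that parabolic subgroup. It is transitive ([B99]~6.3.3), and it is ordinary
induction if $\KK^\circ=\HH^\circ$. Splitting the variety along the components of
$\HH$ shows that $\Lu\KK\HH$ commutes with multiplication by class functions on
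$A(\HH)$ and, if $A(\KK)=A(\HH)$, with restriction to $\KK_B^F$ and $\HH_B^F$ (see
[DM94]~2.3).

For $a\in A(\HH)$, let $\cT_a(\HH)$ be the set of $F$-stable subsets of the form
$\tau=\No_\HH(\TT,\BB)\cap\HH^\circ a$, where $\TT\subseteq\BB$ are a maximal torus
and a Borel subgroup of $\HH^\circ$. Such a $\tau$ is a coset of $\TT$, the torus
$\TT$ is $F$-stable ($\BB$ need not be), and $|\tau^F|=|\TT^F|$. For an $F$-stable
Levi subgroup $\KK$ one has
$\cT_a(\KK)=\{\tau\in\cT_a(\HH)\mid\tau\subseteq\KK\}$, a set which is empty if
$a\notin A(\KK)$. Let $Q_\tau$ be the restriction to $\HH^{\circ F}a$ of
$\Lu{\gen\tau}{\HH_{\gen a}}(1)$. Digne and Michel prove that it does not depend on
$\BB$, and that on $\HH^{\circ F}a$
\begin{align}
\gen{Q_\tau,Q_{\tau'}}&=|\tau^F|^{-1}\,
  \#\{x\in\HH^{\circ F}\mid{}^x\tau'=\tau\},\label{orth}\\
1&=|\HH^{\circ F}|^{-1}\sum_{\tau\in\cT_a(\HH)}|\tau^F|\,Q_\tau\label{triv}
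\end{align}
([DM94] 4.5, 4.8, 4.12; see [DM15]~\S2 for the formulation with cosets). Taking norms
in (\ref{triv}) gives
\begin{equation}\label{mass}
\sum_{\tau\in\cT_a(\HH)}|\tau^F|=|\HH^{\circ F}|.
\end{equation}
If $A(\KK)=A(\HH)$, then (\ref{triv}) for $\KK$ and transitivity give, for any choice
of parabolic subgroup,
\begin{equation}\label{RK}
\Lu\KK\HH(1)=|\KK^{\circ F}|^{-1}\sum_{\tau\in\cT_a(\KK)}|\tau^F|\,Q_\tau
\qquad\text{on }\HH^{\circ F}a .
\end{equation}

Suppose that $\NN_0=\No_\HH(\TT_0,\BB_0)$ is $F$-stable. Then $F$ and
$A(\HH)=\NN_0^F/\TT_0^F$ act on $W=\No_{\HH^\circ}(\TT_0)/\TT_0$. The normalizer of
$\NN_0\cap\HH^\circ a$ in $\HH^\circ$ is the preimage of the group $W^a$ of fixed
points. For $w\in W^a$, put $\tau_{a,w}={}^g(\NN_0\cap\HH^\circ a)$, where
$g\in\HH^\circ$ and $g^{-1}F(g)$ represents $w$, and put $Q_{a,w}=Q_{\tau_{a,w}}$. By
Lang's theorem, $w\mapsto\tau_{a,w}$ induces a bijection from the $F$-classes of
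$W^a$ to the $\HH^{\circ F}$-classes in $\cT_a(\HH)$. The stabilizer of $\tau_{a,w}$
has order $|\tau_{a,w}^F|\,|\Ce_{W^a}(wF)|$. So for any $\HH^{\circ F}$-invariant map
$\varphi$ from $\cT_a(\HH)$ to a complex vector space,
\begin{equation}\label{mean}
\frac1{|\HH^{\circ F}|}\sum_{\tau\in\cT_a(\HH)}|\tau^F|\,\varphi(\tau)
=\frac1{|W^a|}\sum_{w\in W^a}\varphi(\tau_{a,w}).
\end{equation}

\medskip\noindent{\bf 1.C. Duality and the Mackey formula.}
Let $\GG$ and $\GG^*$ be connected reductive groups in duality. The duality is a
$\GG\times\GG^*$-orbit of triples $(\TT,\TT^*,\iota)$, where $\TT,\TT^*$ are maximal
tori and $\iota\colon X(\TT)\to Y(\TT^*)$ identifies the root datum of $\GG$ with the
dual of that of $\GG^*$. From now on a \emph{triple} is one whose tori are $F$-stable
and whose $\iota$ commutes with $F$. Lang's theorem gives the following, and the same
with $\GG$ and $\GG^*$ exchanged (cf.\ [DL76]~5.21).
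\begin{equation}\label{Lang}
\parbox{.8\textwidth}{\it The triples with a given $F$-stable first entry $\TT$ form
one $\GG^{*F}$-orbit, and the stabilizer of $(\TT,\TT^*,\iota)$ in $\GG^{*F}$ is
$\TT^{*F}$.}
\end{equation}

A triple identifies $\TT^{*F}$ with $\Irr(\TT^F)$. The constituents of the
$\Lu\TT\GG(s)$, for all triples with $s\in\TT^{*F}$, form the rational series
$\cE(\GG^F,[s])$. A triple also gives a bijection $\LL\mapsto\LL^*$, preserving
intersections, between the $F$-stable Levi subgroups containing $\TT$ and those
containing $\TT^*$. We call $(\LL,\LL^*)$, with the duality defined by this triple, a
\emph{dual pair}. By (\ref{Lang}), $\LL^*$ determines the dual pair up to
$\GG^F$-conjugacy. The rational series, indexed by the semi-simple classes of
$\GG^{*F}$, partition $\Irr(\GG^F)$, and $\Lu\LL\GG$ maps $\Z\cE(\LL^F,[s])$ into
$\Z\cE(\GG^F,[s])$ ([B06]~\S11).

Let $(\LL,\LL^*)$ and $(\MM,\MM^*)$ be dual pairs. Let $\cS$ be the set of
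$g\in\GG^F$ such that $\LL\cap{}^g\MM$ contains a maximal torus of $\GG$, and define
$\cS^*\subseteq\GG^{*F}$ likewise. If $\GG$ is of type $A$, then for every $q$ twisted
induction is independent of the parabolic subgroup and satisfies the Mackey formula
([B00], [BM11]):
\begin{equation}\label{Mackey}
\gen{\Lu\LL\GG f,\Lu\MM\GG f'}=\sum_{g\in\LL^F\backslash\cS/\MM^F}
\bigl\langle\sLu{\LL\cap{}^g\MM}{\LL}f,\
\sLu{\LL\cap{}^g\MM}{{}^g\MM}\,{}^g\!f'\bigr\rangle .
\end{equation}
Say that $g\in\cS$ \emph{matches} $g^*\in\cS^*$ if $(\LL,\LL^*)$ and
$({}^g\MM,{}^{g^*}\MM^*)$ have a triple in common. This triple makes
$(\LL\cap{}^g\MM,\LL^*\cap{}^{g^*}\MM^*)$ a dual pair inside both.

\begin{lemm}\label{cosets}
Matching induces a bijection
$\LL^F\backslash\cS/\MM^F\to\LL^{*F}\backslash\cS^*/\MM^{*F}$.
\end{lemm}

\begin{proof}
Let $g\in\cS$ and let $\TT$ be an $F$-stable maximal torus of $\LL\cap{}^g\MM$. Choose
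triples $\delta$ of $(\LL,\LL^*)$ and $\delta'$ of $({}^g\MM,\MM^*)$ with first entry
$\TT$. If $g^*$ matches $g$, then (\ref{Lang}) for the intersection provides a common
triple with first entry $\TT$. So by (\ref{Lang}) for $\LL$ and ${}^g\MM$, an element
$g^*$ matches $g$ if and only if ${}^l\delta={}^{g^*m}\delta'$ for some
$l\in\LL^{*F}$ and $m\in\MM^{*F}$. By (\ref{Lang}) for $\GG$, these $g^*$ form exactly
one double coset. The same holds with the two groups exchanged.
\end{proof}

\section{Groups of wreath type}

\begin{defi}\label{wreath}
Let $\HH$, $\TT_0$, $\BB_0$, $\NN_0$, $W$ be as in \S1.B, with $\NN_0$ $F$-stable, and
put $A=A(\HH)$. We say that $\HH$ is \emph{of wreath type} if, for some such choice,
$W=\prod_{i\in I}\Sy_{n_i}$ as a Coxeter group, and $A$ and $F$ act on $W$ by
permuting coordinates, through an action of $A$ on $I$ and a permutation $\si$ of $I$
commuting with it.
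\end{defi}

The groups of [C13]~\S2 are of this type. They are the products of groups
$\GL_m(\F)^d\rtimes B$ with $B\leq\Sy_d$, on each of which $F$ is a standard or
unitary Frobenius map composed with an element of $\No_{\Sy_d}(B)$. One takes for
$\TT_0$ and $\BB_0$ the diagonal and the upper triangular matrices.

For $\HH$ of wreath type, let $\Lambda$ be the set of families $\la=(\la_i)_{i\in I}$
with $\la_i\vdash n_i$ and $\la_{\si(i)}=\la_i$. It labels $\Irr(W^F)$, it is acted on
by $A$, and we order it by dominance in each coordinate. Let $A_\la$ be the stabilizer
of $\la$, and put $\HH_\la=\HH_{A_\la}$. Let $\KK_\la^\circ\subseteq\PP_\la$ be the
standard Levi and parabolic subgroups of $\HH^\circ$ with Weyl group
$W_\la=\prod_i\Sy_{\la_i}$. Both are normalized by $\NN_0\cap\HH_\la$, and $F$
stabilizes $\TT_0$ and $W_\la$. Hence
\[ \KK_\la=\KK_\la^\circ\,(\NN_0\cap\HH_\la) \]
is an $F$-stable Levi subgroup of $\HH$, with $A(\KK_\la)=A_\la$.

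\medskip
We now describe the example needed for Jordan decomposition. Let $F$ act on
$\GL_n(\F)$ by raising entries to the $q$-th power, followed in the unitary case by
transpose-inverse. Let $(\ti\GG,\ti\GG^*)$ be a dual pair of Levi subgroups of the
self-dual group $\GL_n(\F)$. Put $\GG=\ti\GG\cap\SL_n(\F)$; its dual $\GG^*$ is the
image of $\ti\GG^*$ in $\PGL_n(\F)$. The case of interest is $\GG=\SL_n(\F)$, but in
this generality every statement also applies to the Levi subgroups of $\GG$.

Fix a semi-simple $s\in\GG^{*F}$ and a lift $\ti s\in\ti\GG^{*F}$. Put
$\HH=\Ce_{\GG^*}(s)$ and $A=A(\HH)$. Let $\cL$ be the set of dual pairs $(\LL,\LL^*)$
in $(\GG,\GG^*)$ with $s\in\LL^*$. We denote such a pair simply by $\LL$, and put
\[ \CC_\LL=\Ce_{\LL^*}(s),\qquad A_\LL=A(\CC_\LL). \]

\begin{prop}\label{cent}
{\rm(i)} The group $\HH$ is of wreath type, and $A$ is identified with the cyclic
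group of $F$-fixed scalar matrices $c$ such that $c\ti s$ is
$\ti\GG^{*F}$-conjugate to $\ti s$.

{\rm(ii)} For $\LL\in\cL$, the group $\CC_\LL$ is an $F$-stable Levi subgroup of
$\HH$.

{\rm(iii)} For each $\la\in\Lambda$ there is $\LL\in\cL$ with
$\CC_\LL^\circ=\KK_\la^\circ$ and $\CC_\LL^F=\KK_\la^F$.
\end{prop}

\begin{proof}
(i) We have $\Ce_{\ti\GG^*}(\ti s)=\prod_{i\in I}\GL(V_i)$ with
$\F^n=\bigoplus_iV_i$. Its image is $\HH^\circ$, which is a Levi subgroup of
$\PGL_n(\F)$ and so has connected center. Writing $\ti h$ for a lift of $h$, the map
$h\mapsto\ti h\ti s\ti h^{-1}\ti s^{-1}$ is an $F$-equivariant homomorphism from $\HH$
to the scalars, with kernel $\HH^\circ$. This describes $A$, since conjugacy and
rational conjugacy agree in $\ti\GG^{*F}$.

Both $A$ and $F$ permute the factors $\GL(V_i)$, and these actions commute. Given a
maximal torus and a Borel subgroup containing it, number the simple reflections of
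$\GL(V_i)$ so that the $j$-th moves the $j$-dimensional member of the flag.
Conjugation by $\HH$ preserves this numbering. In the linear case so does $F$, and we
take $\TT_0\subseteq\BB_0$ both $F$-stable. In the unitary case $F$ reverses the
numbering on every factor. We then use Lang's theorem to choose $\TT_0$ $F$-stable
with $F(\BB_0)$ opposite to $\BB_0$. Passing to the opposite Borel subgroup reverses
the numbering again and does not change $\NN_0$. So Definition~\ref{wreath} is
satisfied in both cases.

(ii) Write $\LL^*=\Ce_{\GG^*}(y)$ for a cocharacter $y$. Its image centralizes $s$, so
lies in $\HH^\circ$. Then $\CC_\LL=\Ce_\HH(y)$ normalizes the parabolic subgroup of
$\HH^\circ$ attached to $y$, which has Levi complement $\Ce_{\HH^\circ}(y)$.

(iii) Take $\LL^*=\Ce_{\GG^*}(\bS)$, where $\bS$ is the $F$-stable torus
$\Ze(\KK_\la)^\circ$. Then $s\in\LL^*$ and $\KK_\la\subseteq\CC_\LL$. Let $y$ be the
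sum of the positive coroots of $\HH^\circ$ that are not coroots of $\KK^\circ_\la$.
The Levi and parabolic subgroups of $\HH^\circ$ attached to $y$ are $\KK_\la^\circ$
and $\PP_\la$, and $y$ is fixed by $A_\la$. So its image lies in $\bS$, and $\CC_\LL$
centralizes $y$. Therefore $\CC_\LL^\circ=\KK_\la^\circ$ and $\CC_\LL$ normalizes
$\PP_\la$. An element of $\HH^\circ a$ sends $\PP_\la$ to an $\HH^\circ$-conjugate of
$\PP_{a\la}$, so $A_\LL\subseteq A_\la$.
\end{proof}

\section{Parametrizing the unipotent characters}

In this section $\HH$ is any group of wreath type. The group $A$ need not be abelian,
nor of order prime to $p$.

Let $\la\in\Lambda$ and $a\in A_\la$. The group $W^a=\prod_{i\in I/\gen a}\Sy_{n_i}$
acts irreducibly on $\bigotimes_{i\in I/\gen a}S^{\la_i}$, and the action extends to
$W^a\rtimes\gen\si$ by letting $\si$ permute the factors. Let $\chi_{\la,a}$ be the
character of this extension.

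\begin{defi}[{[B99], [C13]}]
Let $\ti R_\la$ be the function on $\HH_\la^F$ given, for each $a\in A_\la$, by
\[ \ti R_\la=\frac1{|W^a|}\sum_{w\in W^a}\chi_{\la,a}(w\si)\,Q_{a,w}
\qquad\text{on }\HH^{\circ F}a. \]
\end{defi}

Conjugation by a representative of $b\in A$ in $\NN_0^F$ takes $Q_{a,w}$ to
$Q_{{}^ba,{}^bw}$ and $\chi_{\la,a}$ to $\chi_{b\la,{}^ba}$. So
${}^b\ti R_\la=\ti R_{b\la}$, and in particular $\ti R_\la$ is a class function.

For fixed $a$, the $\chi_{\la,a}$ with $a\la=\la$ extend the $\si$-stable irreducible
characters of $W^a$, each once. They therefore form an orthonormal basis of the
$W^a$-invariant functions on $W^a\si$. By (\ref{orth}), $\gen{Q_{a,v},Q_{a,w}}$ is the
number of elements of $W^a$ conjugating $v\si$ to $w\si$. It follows that
\begin{equation}\label{basis}
\parbox{.8\textwidth}{\it on $\HH^{\circ F}a$, the $\ti R_\la$ with $a\la=\la$ form an
orthonormal basis of the span of the $Q_\tau$, $\tau\in\cT_a(\HH)$.}
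\end{equation}

\begin{theo}\label{Unip}
{\rm(i)} There are signs $\ep_\la$ such that $\ep_\la\ti R_\la\in\Irr(\HH_\la^F)$. The
restrictions of these characters to $\HH^{\circ F}$ are its unipotent characters, each
obtained once.

{\rm(ii)} The map
$(\la,\xi)\mapsto\ep_\la\Ind_{\HH_\la^F}^{\HH^F}(\xi\ti R_\la)$, for
$\xi\in\Irr(A_\la)$, induces a bijection from the $A$-orbits of such pairs, that is
from $\Irr(W^F\rtimes A)$, onto $\cE(\HH^F,1)$.

{\rm(iii)} Every element of $\cE(\HH^F,1)$ is an integral combination of the
$\Lu{\KK_\la}\HH(\xi)$ with $\la\in\Lambda$ and $\xi\in\Irr(A_\la)$.
\end{theo}

\begin{proof}
Fix $\la$. Let $Y$ be the set of families $t=(t_i)_{i\in I}$, where $t_i$ is a
semistandard tableau of content $\la_i$ and $t_{\si(i)}=t_i$. The group $A_\la$ acts
on $Y$, and $\sh\colon Y\to\Lambda$ is equivariant. Let $A_t$ be the stabilizer of $t$
in $A_\la$, and put $\HH_t=\HH_{A_t}$. We claim that
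\begin{equation}\label{Young}
\Lu{\KK_\la}{\HH_\la}(1)=\sum_{t\in Y/A_\la}
\Ind_{\HH_t^F}^{\HH_\la^F}\Res_{\HH_t^F}\ti R_{\sh(t)} .
\end{equation}
Let $a\in A_\la$. By (\ref{RK}), and (\ref{mean}) for $\KK_\la$, the left side is given
on $\HH^{\circ F}a$ by
\[ \frac1{|W_\la^a|}\sum_{w\in W_\la^a}Q_{a,w}
=\frac1{|W^a|}\sum_{w\in W^a}\pi(w\si)\,Q_{a,w}, \]
where $\pi(w\si)$ is the number of fixed points of $w\si$ on $W^a/W_\la^a$. This number
is the trace of $w\si$ on $\bigotimes_{i\in I/\gen a}M^{\la_i}$. Decompose each factor
by Young's rule, using the same decomposition for equal partitions. The summands of the
tensor product are then indexed by the $a$-invariant families of tableaux, and $\si$
permutes them as it permutes these families. Only the $\si$-stable summands contribute
to the trace, so $\pi=\sum_{t\in Y^a}\chi_{\sh(t),a}$ on $W^a\si$. Thus the left side
of (\ref{Young}) equals $\sum_{t\in Y^a}\ti R_{\sh(t)}$ on $\HH^{\circ F}a$. So does
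the right side, by the formula for an induced function and the relation
${}^b\ti R_\mu=\ti R_{b\mu}$. This proves (\ref{Young}).

(i) The left side of (\ref{Young}) is a generalized character. One term on the right
is $\ti R_\la$, and the others have $\sh(t)>\la$. By descending induction on $\la$,
every $\ti R_\la$ is a generalized character. By (\ref{basis}), it has norm $1$, and so
has its restriction to $\HH^{\circ F}$. The last assertion is (\ref{basis}) for $a=1$.

(ii) By (i), the unipotent character of $\HH^{\circ F}$ labelled by $\la$ has inertia
group $\HH_\la^F$, and $\ep_\la\ti R_\la$ extends it. Apply Clifford theory. The same
pairs label the irreducible characters of the wreath product $W^F\rtimes A$
([JK81]~\S4.3).

(iii) Multiply (\ref{Young}) by $\xi$ and induce to $\HH^F$. This shows that
$\Lu{\KK_\la}\HH(\xi)-\Ind_{\HH_\la^F}^{\HH^F}(\xi\ti R_\la)$ is an integral
combination of unipotent characters with labels $(\mu,\xi')$ where $\mu>\la$.
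Conclude by descending induction again.
\end{proof}

\section{Twisted induction and Jordan decomposition}

We return to $\GG$, $s$ and $\HH=\Ce_{\GG^*}(s)$ as in Proposition~\ref{cent}.

Let $Z=\ti\GG^F/\GG^F$, a cyclic group. For $\LL\in\cL$ we also have
$Z=\ti\LL^F/\LL^F$, where $\ti\LL$ is the corresponding Levi subgroup of $\ti\GG$. So
$Z$ acts on the class functions on each $\LL^F$, and this action commutes with twisted
induction and restriction. Duality identifies $\Irr(Z)$ with the group of $F$-fixed
scalar matrices, so that
\[ A_\LL\subseteq A\subseteq\Irr(Z). \]
For a class function $f$ on $\LL^F$ and $a\in\Irr(Z)$, let $f_a$ be the component of
$f$ on which $Z$ acts through $a$. Components for distinct $a$ are orthogonal.

The following objects will correspond, up to sign, to the trivial character of
$\HH^F$.

\begin{defi}
A \emph{base point} of $\GG$ is an element $\rho\in\pm\cE(\GG^F,[s])$ such that
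$\gen{\rho,\Lu\TT\GG(s)}=1$ for every maximal torus $\TT\in\cL$.
\end{defi}

\begin{lemm}\label{base}
{\rm(i)} The space $\C\cE(\GG^F,[s])$ is $Z$-stable, and its elements $f$ satisfy
$f_a=0$ for $a\notin A$.

{\rm(ii)} Base points exist. Each base point $\rho$ satisfies
$\|\rho_a\|^2=|A|^{-1}$ for $a\in A$.
\end{lemm}

\begin{proof}
Let $\ti\chi\in\Irr(\ti\GG^F)$ lie over $\chi\in\Irr(\GG^F)$. Since $Z$ is cyclic,
$\Ind\chi$ is the sum of the distinct $c\ti\chi$ with $c\in\Irr(Z)$, and the stabilizer
of $\chi$ in $Z$ is the annihilator of the stabilizer of $\ti\chi$ in $\Irr(Z)$.

(i) Recall that $\Lu\TT\GG(s)=\Res\Lu{\ti\TT}{\ti\GG}(\ti s)$ and
$c\,\Lu{\ti\TT}{\ti\GG}(\ti s)=\Lu{\ti\TT}{\ti\GG}(c\ti s)$. By the first formula,
$\cE(\GG^F,[s])$ is $Z$-stable and its members lie under members of
$\cE(\ti\GG^F,[\ti s])$. By the second, any $c\notin A$ moves the latter series to a
different one. So the annihilator $A^\perp\subseteq Z$ fixes every member of
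$\cE(\GG^F,[s])$.

(ii) Let $R$ run over the distinct $\Lu{\ti\TT}{\ti\GG}(\ti s)$. They are pairwise
orthogonal, and $\ti\rho=\sum_R\|R\|^{-2}R$ is up to sign irreducible: it is the
semi-simple character of [DL76]~10.7. Hence $\gen{\ti\rho,R}=1$ and
$\sum_R\|R\|^{-2}=1$. The stabilizer of $\ti\rho$ in $\Irr(Z)$ is $A$. Choose
$\rho\in\pm\Irr(\GG^F)$ with $\gen{\rho,\Res\ti\rho}=1$. The projection of $\Ind\rho$
on the series of $\ti s$ is $\ti\rho$, so $\rho$ is a base point. Conversely, any base
point $\rho$ satisfies $\gen{\rho,\Res\ti\rho}=1$, so its stabilizer is $A^\perp$. Thus
for $a\in A$,
\[ \|\rho_a\|^2=|Z|^{-1}\sum_{z\in Z}a(z)^{-1}\gen{{}^z\rho,\rho}
=|A^\perp|/|Z|=|A|^{-1}.\qedhere \]
\end{proof}

Fix a base point $\rho$ of $\GG$. For $\LL\in\cL$, let $\rho_\LL$ be the projection of
$\sLu\LL\GG\rho$ on $\Z\cE(\LL^F,[s])$, and write $\rho_{\LL,a}$ for $(\rho_\LL)_a$. In
other words,
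\[ \gen{f,\rho_\LL}=\gen{\Lu\LL\GG f,\rho}\qquad
\text{for all }f\in\C\cE(\LL^F,[s]). \]
By transitivity, $(\rho_\LL)_\NN=\rho_\NN$ for every $\NN\in\cL$ that is a dual pair
inside $\LL$. Likewise $\gen{\rho_\LL,\Lu\TT\LL(s)}=1$ for the maximal tori
$\TT\in\cL$ inside $\LL$. Since $\rho_\LL$ is a generalized character, we get
\begin{equation}\label{ge1}
\|\rho_\LL\|\geq1,\ \text{\it with equality if and only if $\rho_\LL$ is a base point
of $\LL$.}
\end{equation}

\begin{prop}\label{key}
For every $\LL\in\cL$, the function $\rho_\LL$ is a base point of $\LL$.
\end{prop}

A proof valid for all $q$ is given in Section~5. Under the hypothesis of [C13] the
statement is immediate, as follows.

\begin{proof}[Proof, assuming the conjecture $\mathfrak G$]
The conjecture says in particular that $\ep_\GG\ep_\LL\sLu\LL\GG$ takes
Gelfand--Graev characters to Gelfand--Graev characters. Up to sign, the semi-simple
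characters in a rational series are the projections on that series of the
Alvis--Curtis duals of the Gelfand--Graev characters ([DLM92], [B06]~\S15). We saw
above that $\pm\rho$ is semi-simple. Alvis--Curtis duality commutes with $\sLu\LL\GG$
up to sign, a standard consequence of (\ref{Mackey}) (cf.\ [DM91]~8.11). So
$\pm\rho_\LL$ is a semi-simple character, and has norm $1$.
\end{proof}

For $\LL\in\cL$ and $a\in A$, let $\one_{\LL,a}$ be the function on $\CC_\LL^F$ equal to
$1$ on $\CC_\LL^F\cap\HH^\circ a$ and to $0$ elsewhere. The two families to be compared
are
\[ u_{\LL,a}=\Lu\LL\GG(\rho_{\LL,a}),\qquad v_{\LL,a}=\Lu{\CC_\LL}\HH(\one_{\LL,a}). \]
These functions, and the number $\|\rho_{\LL,a}\|$, depend only on $\LL^*$ and $a$. The
next lemma does not use Proposition~\ref{key}.

\begin{lemm}\label{Gram}
Let $\LL,\MM\in\cL$ and $a\in A$. Let $x$ run over representatives of those double
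cosets in $\CC_\LL^F\backslash\HH^F/\CC_\MM^F$ for which
$\NN_x^*=\LL^*\cap{}^x\MM^*$ contains a maximal torus of $\GG^*$. Then
\[ \gen{u_{\LL,a},u_{\MM,a}}=\sum_x\|\rho_{\NN_x,a}\|^2,\qquad
\gen{v_{\LL,a},v_{\MM,a}}=\sum_x\|\one_{\NN_x,a}\|^2. \]
Moreover $v_{\LL,a}\in\C\cE(\HH^F,1)$.
\end{lemm}

\begin{proof}
Apply (\ref{Mackey}) to $\rho_{\LL,a}$ and $\rho_{\MM,a}$. If $g$ matches $g^*$, the term
of index $g$ splits along the rational series of $(\LL\cap{}^g\MM)^F$, which are
indexed by the semi-simple classes $[t]$ of $(\LL^*\cap{}^{g^*}\MM^*)^F$. A class
contributes only if $t$ is $\LL^{*F}$-conjugate to $s$ and $g^{*-1}tg^*$ is
$\MM^{*F}$-conjugate to $s$. By Lemma~\ref{cosets}, the whole sum is thus indexed by
the orbits of such pairs $(g^*,t)$ under $\LL^{*F}\times\MM^{*F}$, acting by
$(l,m)(g^*,t)=(lg^*m^{-1},{}^lt)$. Each orbit contains a pair $(x,s)$ with $x\in\HH^F$,
and $x$ is unique up to $\CC_\LL^F\times\CC_\MM^F$.

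Let $g$ match $x$. Since $x$ fixes $s$, we have ${}^g\rho_{\MM,a}=\rho_{{}^g\MM,a}$ for
the dual pair $({}^g\MM,{}^x\MM^*)$. Hence the two twisted restrictions in
(\ref{Mackey}) have the same projection $\rho_{\NN_x,a}$ on the series of $s$. This is
the first formula.

For $\tau\in\cT_a(\HH)$, extend $Q_\tau$ by zero and put
$\bar Q_\tau=\sum_{b\in A}{}^bQ_\tau$. As $A$ is abelian, (\ref{RK}) and (\ref{orth})
give
\[ v_{\LL,a}=\frac1{|\CC_\LL^F|}\sum_{\tau\in\cT_a(\CC_\LL)}|\tau^F|\,\bar Q_\tau,
\qquad
\gen{\bar Q_\tau,\bar Q_{\tau'}}_{\HH^F}
=\frac{\#\{x\in\HH^F\mid{}^x\tau'=\tau\}}{|\tau^F|}. \]
By (\ref{basis}) and Theorem~\ref{Unip}(ii), each $\bar Q_\tau$ lies in
$\C\cE(\HH^F,1)$, hence so does $v_{\LL,a}$. Furthermore
\[ \gen{v_{\LL,a},v_{\MM,a}}=\frac1{|\CC_\LL^F|\,|\CC_\MM^F|}\sum_{x\in\HH^F}\
\sum_{\substack{\tau\in\cT_a(\HH)\\ \tau\subseteq\CC_\LL\cap{}^x\CC_\MM}}|\tau^F| . \]
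The inner sum is empty unless $\NN_x^*$ contains a maximal torus. In that case
$\CC_\LL\cap{}^x\CC_\MM=\CC_{\NN_x}$, and the inner sum is
$|\CC_{\NN_x}^F|\,\|\one_{\NN_x,a}\|^2$ by (\ref{mass}). The double coset of $x$ has
$|\CC_\LL^F|\,|\CC_\MM^F|/|\CC_{\NN_x}^F|$ elements, whence the second formula.
\end{proof}

\begin{theo}\label{Jordan}
Let $q$ be any prime power, let $\GG^F$ be $\SL_n(q)$ or $\SU_n(q)$, and let
$s\in\GG^{*F}$ be semi-simple. There are bijections
\[ \aleph_{\LL,s}\colon\cE(\LL^F,[s])\to\cE(\Ce_{\LL^*}(s)^F,1), \]
one for each dual pair of Levi subgroups with $s\in\LL^*$, including $\LL=\GG$, whose
linear extensions make all the following squares commute:
\[ \begin{CD}
\Z\cE(\LL^F,[s]) @>{\aleph_{\LL,s}}>> \Z\cE(\Ce_{\LL^*}(s)^F,1)\\
@V{\ep_\GG\ep_\LL\Lu\LL\GG}VV
@VV{\ep_{\Ce_{\GG^*}(s)^\circ}\ep_{\Ce_{\LL^*}(s)^\circ}
\Lu{\Ce_{\LL^*}(s)}{\Ce_{\GG^*}(s)}}V\\
\Z\cE(\GG^F,[s]) @>{\aleph_{\GG,s}}>> \Z\cE(\Ce_{\GG^*}(s)^F,1).
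\end{CD} \]
\end{theo}

\begin{proof}
\emph{The isometry.} Let $\NN\in\cL$. By Proposition~\ref{key} and Lemma~\ref{base},
$\|\rho_{\NN,a}\|^2$ is $|A_\NN|^{-1}$ if $a\in A_\NN$ and $0$ otherwise. The same is
clearly true of $\|\one_{\NN,a}\|^2$. In both families, functions with distinct $a$ are
orthogonal. So by Lemma~\ref{Gram}, the $u_{\LL,a}$ and the $v_{\LL,a}$ have the same
Gram matrix. The $v_{\LL,a}$ span $\C\cE(\HH^F,1)$, by Theorem~\ref{Unip}(iii) and
Proposition~\ref{cent}(iii). Hence there is a linear isometric embedding
\[ \Theta_\GG\colon\C\cE(\HH^F,1)\to\C\cE(\GG^F,[s]),\qquad
v_{\LL,a}\mapsto u_{\LL,a}. \]
Every irreducible character of $A_\LL$ has the form $\xi_z\colon a\mapsto a(z)$ with
$z\in Z$, and
\[ \Theta_\GG\bigl(\Lu{\CC_\LL}\HH\xi_z\bigr)=\sum_{a\in A_\LL}a(z)\,u_{\LL,a}
=\Lu\LL\GG({}^z\rho_\LL) \]
is a generalized character. By Theorem~\ref{Unip}(iii) and
Proposition~\ref{cent}(iii) again, $\Theta_\GG$ takes each unipotent character to a
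generalized character of norm $1$, that is, to an irreducible character up to sign.

\emph{Signs and surjectivity.} For a maximal torus $\TT\in\cL$, the last formula reads
$\Theta_\GG(\Lu{\TT^*}\HH1)=\Lu\TT\GG(s)$. The regular character of $\GG^F$ is
$|\GG^F|_p^{-1}\sum_{(\TT,\theta)}\ep_\GG\ep_\TT\Lu\TT\GG\theta$ ([DL76]~7.5), and
likewise for $\HH^{\circ F}$. By (\ref{Lang}), the $\GG^F$-classes of pairs
$(\TT,\theta)$ belonging to the series of $s$ correspond to the $\HH^F$-classes of
$F$-stable maximal tori $\TT^*$ of $\HH^\circ$, with stabilizers of the same order and
with $\ep_\TT=\ep_{\TT^*}$. Summing over all these $\TT^*$, we obtain
\begin{align*}
\sum_{\chi\in\cE(\GG^F,[s])}\chi(1)\chi
&=\frac{|\GG^F|_{p'}}{|\HH^F|}\sum_{\TT^*}\ep_\GG\ep_{\TT^*}\Lu\TT\GG(s),\\
\sum_{\psi\in\cE(\HH^F,1)}\psi(1)\psi
&=\frac1{|\HH^{\circ F}|_p}\sum_{\TT^*}\ep_{\HH^\circ}\ep_{\TT^*}\Lu{\TT^*}\HH(1).
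\end{align*}
Thus $\ep_\GG\ep_{\HH^\circ}\Theta_\GG$ takes the second sum to a positive multiple of
the first. It therefore maps $\cE(\HH^F,1)$ bijectively onto $\cE(\GG^F,[s])$. Let
$\aleph_{\GG,s}$ be the inverse bijection.

\emph{Commutation.} For $\LL\in\cL$, define $\Theta_\LL$ and $\aleph_{\LL,s}$ in the same
way from the base point $\rho_\LL$, recalling that $(\rho_\LL)_\NN=\rho_\NN$. The
functions $\Lu{\CC_\NN}{\CC_\LL}(\one_{\NN,a})$, for $\NN\in\cL$ inside $\LL$, span
$\C\cE(\CC_\LL^F,1)$. By transitivity, both $\Theta_\GG\circ\Lu{\CC_\LL}\HH$ and
$\Lu\LL\GG\circ\Theta_\LL$ send such a function to $u_{\NN,a}$, whichever parabolic
subgroups are used. So these two maps are equal, and inserting the signs gives the
square.
\end{proof}

\begin{rema}
The proof gives the same commutation for any inclusion between members of $\cL$. It
also gives the degree formula
$\chi(1)=\aleph_{\GG,s}(\chi)(1)\,|\GG^F|_{p'}/|\HH^F|_{p'}$.
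\end{rema}

\section{Proof of Proposition~\ref{key} for arbitrary $q$}

We have the lower bound (\ref{ge1}). An upper bound will come from projecting $\rho_a$
orthogonally on the span of the $u_{\LL,a}$ with $\LL$ as small as possible.

\begin{lemm}\label{small}
Let $a\in A$ and $\tau\in\cT_a(\HH)$. There is a smallest Levi subgroup $\LL_\tau^*$ of
$\GG^*$ containing $\tau$. It is $F$-stable, it contains $s$, and
$\CC_{\LL_\tau}=\gen\tau$. In particular $A_{\LL_\tau}=\gen a$.
\end{lemm}

\begin{proof}
Write $\tau=\TT^*h$, and let $d$ be the order of $a$. We have $s\in\TT^*$, and
$h^d\in\TT^*$ because $h^d\in\HH^\circ$ normalizes $\TT^*$ and a Borel subgroup
containing it. The element $h$ permutes the $n$ lines of $\F^n$ fixed by $\TT^*$,
multiplying the eigenvalue of $\ti s$ by the scalar $a^{-1}$. So all its cycles have
length $d$. Let $E_1,\dots,E_{n/d}$ be the sums of the lines in each cycle. The image of
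$\prod_j\GL(E_j)$ is the smallest Levi subgroup of $\PGL_n(\F)$ containing $\tau$. It is
therefore $F$-stable and contained in $\GG^*$.

The eigenvalues of $\ti s$ on each $E_j$ are simple and form a coset of $\gen a$. So the
centralizer of $s$ in this Levi subgroup has identity component $\TT^*$ and has $d$
components.
\end{proof}

We prove, by induction on the order $d$ of $a\in A$, that
\begin{equation}\label{goal}
\|\rho_{\LL,a}\|^2=|A_\LL|^{-1}\qquad\text{for all }\LL\in\cL\text{ with }a\in A_\LL.
\end{equation}
By Lemma~\ref{base}(i), summing over $a\in A_\LL$ will give $\|\rho_\LL\|=1$, which is
the proposition.

Apply the first formula of Lemma~\ref{Gram} with $\MM=\LL_\tau$, where
$\tau=\TT^*h\in\cT_a(\HH)$. The group $\CC_{\NN_x}=\CC_\LL\cap{}^x\gen\tau$ contains a
maximal torus, which must be ${}^x\TT^*$. By Lemma~\ref{base}(i), the term of index $x$
vanishes unless this group meets $\HH^\circ a$, that is, unless
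${}^x\tau\subseteq\CC_\LL$. For any $x\in\HH^F$ with ${}^x\tau\subseteq\CC_\LL$, we have
$\NN_x^*=\LL^*_{{}^x\tau}$, and the double coset of $x$ is $\CC_\LL^Fx$. Hence the
function
\[ e_a=\frac d{|\HH^F|}\sum_{\tau\in\cT_a(\HH)}|\tau^F|\,u_{\LL_\tau,a} \]
satisfies, for every $\LL\in\cL$,
\begin{equation}\label{ea}
\gen{u_{\LL,a},e_a}=\frac d{|\CC_\LL^F|}
\sum_{\tau\in\cT_a(\CC_\LL)}|\tau^F|\,\|\rho_{\LL_\tau,a}\|^2 .
\end{equation}
On the other hand, $\gen{u_{\LL,a},\rho_a}=\|\rho_{\LL,a}\|^2$ by adjunction. For
$\LL=\LL_\tau$ the two scalar products agree, so $\rho_a-e_a$ is orthogonal to $e_a$.
Using Lemma~\ref{base}(ii), (\ref{mass}), and (\ref{ea}) for $\LL=\GG$, we get
\[ \|\rho_a-e_a\|^2=\|\rho_a\|^2-\gen{\rho_a,e_a}
=\frac1{|\HH^F|}\sum_{\tau\in\cT_a(\HH)}|\tau^F|
\bigl(1-d\,\|\rho_{\LL_\tau,a}\|^2\bigr). \]

Add these identities for all generators $b$ of $\gen a$. For each such $b$, the map
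$\tau\mapsto\gen\tau\cap\HH^\circ b$ is a bijection $\cT_a(\HH)\to\cT_b(\HH)$ preserving
$|\tau^F|$ and $\LL_\tau^*$. For the other elements $b$ of $\gen a=A_{\LL_\tau}$, we have
$1-d\,\|\rho_{\LL_\tau,b}\|^2=0$ by the induction hypothesis. Since
$\|\rho_{\LL_\tau}\|^2=\sum_{b\in\gen a}\|\rho_{\LL_\tau,b}\|^2$, the result is
\[ \sum_{\gen b=\gen a}\|\rho_b-e_b\|^2
=\frac d{|\HH^F|}\sum_{\tau\in\cT_a(\HH)}|\tau^F|
\bigl(1-\|\rho_{\LL_\tau}\|^2\bigr). \]
Every term on the left is nonnegative, and by (\ref{ge1}) every term on the right is
nonpositive. So all of them vanish. Thus $\rho_a=e_a$, and each $\rho_{\LL_\tau}$ is a
base point, whence $\|\rho_{\LL_\tau,a}\|^2=1/d$ by Lemma~\ref{base}(ii). Finally, if
$a\in A_\LL$, then (\ref{ea}) and (\ref{mass}) give
\[ \|\rho_{\LL,a}\|^2=\gen{u_{\LL,a},e_a}
=\frac{|\CC_\LL^{\circ F}|}{|\CC_\LL^F|}=|A_\LL|^{-1}. \]
This proves (\ref{goal}), and with it Proposition~\ref{key} and Theorem~\ref{Jordan} for
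every $q$.\qed

\section*{References}

\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[AM26] P. Arote and M. Mishra, Pinned Jordan decomposition and Harish-Chandra induction
for finite reductive groups, preprint, arXiv:2605.03036 (2026).

[B99] C. Bonnaf\'e, Produits en couronne de groupes lin\'eaires, {\sl J. Algebra}
{\bf 211} (1999), 57--98.

[B00] C. Bonnaf\'e, Mackey formula in type A, {\sl Proc. London Math. Soc.} {\bf 80}
(2000), 545--574.

[B06] C. Bonnaf\'e, Sur les caract\`eres des groupes r\'eductifs finis \`a centre non
connexe~: applications aux groupes sp\'eciaux lin\'eaires et unitaires,
{\sl Ast\'erisque} {\bf 306}, 2006.

[BM11] C. Bonnaf\'e and J. Michel, Computational proof of the Mackey formula for $q>2$,
{\sl J. Algebra} {\bf 327} (2011), 506--526.

[C13] M. Cabanes, On Jordan decomposition of characters for $\SU(n,q)$,
{\sl J. Algebra} {\bf 374} (2013), 216--230. Section numbers refer to arXiv:1112.6035.

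[DL76] P. Deligne and G. Lusztig, Representations of reductive groups over finite
fields, {\sl Ann. of Math.} {\bf 103} (1976), 103--161.

[DLM92] F. Digne, G. Lehrer and J. Michel, The characters of the group of rational
points of a reductive group with non-connected centre, {\sl J. reine angew. Math.}
{\bf 425} (1992), 155--192.

[DLM97] F. Digne, G. Lehrer and J. Michel, On Gel'fand--Graev characters of reductive
groups with disconnected centre, {\sl J. reine angew. Math.} {\bf 491} (1997), 131--147.

[DM91] F. Digne and J. Michel, {\it Representations of finite groups of Lie type},
Cambridge, 1991.

[DM94] F. Digne and J. Michel, Groupes r\'eductifs non connexes,
{\sl Ann. Sci. \'Ec. Norm. Sup.} (4) {\bf 27} (1994), 345--406.

[DM15] F. Digne and J. Michel, Complements on disconnected reductive groups,
{\sl Pacific J. Math.} {\bf 279} (2015), 203--228.

[JK81] G. James and A. Kerber, {\it The representation theory of the symmetric group},
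Addison-Wesley, Reading, 1981.

[L84] G. Lusztig, {\it Characters of reductive groups over a finite field}, Ann. of
Math. Studies {\bf 107}, Princeton, 1984.

[L88] G. Lusztig, On the representations of reductive groups with disconnected centre,
{\sl Ast\'erisque} {\bf 168} (1988), 157--166.

[LS77] G. Lusztig and B. Srinivasan, The characters of the finite unitary groups,
{\sl J. Algebra} {\bf 49} (1977), 167--171.

\endgroup

\end{document}
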